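\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\Xb}{\overline{X}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Con}{\mathrm{Con}}
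\newcommand{\RH}{\mathrm{RH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\hot}{\widehat{\otimes}}

\title{The $p$-adic Riemann--Hilbert correspondence on smooth affinoids over $\bB_{\mathrm{dR}}^+$ and counterexamples to the geometric conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth space over $\bB_{\mathrm{dR}}^+(\mathbb{C}_p)$ with reduction $\Xb$. Yu proved that $\bB_{\mathrm{dR}}^+/t^\alpha$-local systems on $\Xb$ and integrable $t$-connections on $X$ modulo $t^\alpha$ have the same \'etale sheaf of isomorphism classes. We remove the sheafification when $X$ is an affinoid of any dimension and $2\leq\alpha\leq\infty$. The two categories are equivalent over each spectral variety, so their isomorphism classes are in bijection. There is no smallness assumption and no assumption on formal models.

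We then show that this result is sharp. It fails for $\alpha=1$, it cannot be made functorial, and the equivalences for different spectral varieties can be glued on curves but not on the bidisc. On a certain non-affinoid surface there is no rank-preserving equivalence of any kind. This disproves Yu's geometric $p$-adic Riemann--Hilbert conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

On a complex manifold, taking horizontal sections identifies integrable connections with local systems. The construction involves no choices, so the correspondence on small open sets glues without further work.

In $p$-adic geometry, local systems are replaced by locally free modules over Scholze's period sheaf $\bB_{\mathrm{dR}}^+$ \cite{Sch13}. Building on Liu--Zhu \cite{LZ} and Heuer \cite{Heu22}, Yu \cite{Yu} matched their isomorphism classes with those of integrable connections \'etale locally, and conjectured that the categories themselves are equivalent. The first purpose of this paper is to make Yu's correspondence global on every smooth affinoid. The second is to show that the conjecture is false, and to locate the points at which it fails.

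\subsection{The sheafified correspondence and the geometric conjecture}

Let $(K,K^+)$ be a perfectoid Tate--Huber pair over $\Q_p^{\mathrm{cyc}}$ and let $t=\log[\epsilon]$. Put $\bB_\alpha=\bB_{\mathrm{dR}}^+/t^\alpha$, $\bB_\infty=\bB_{\mathrm{dR}}^+$ and $B_\alpha=\bB_\alpha(K)$. Throughout, $X$ is a smooth space over $B_\infty$, that is, a compatible system of smooth adic spaces $X_\alpha$ over $B_\alpha$. We write $\Xb=X_1$, and $X_\infty$ for $X$ with the structure sheaf $\varprojlim\cO_{X_\alpha}$.

A \emph{$t$-connection} on $X_\alpha$ is a vector bundle $M$ with an additive map $D:M\to M\otimes\Omega^1$ such that $D(fm)=fD(m)+t\,m\otimes df$ and $D^2=0$. These are the integrable connections with values in $\Omega^1\{-1\}$ of \cite{Yu}, with the twist trivialized by $t$. Let $\Con_\alpha(X)$ be their category, $\mic_r(X_\alpha)$ the set of isomorphism classes of rank $r$, and $\mathrm{MIC}_r(X_\alpha)$ its \'etale sheafification. Let $\LS_\alpha(\Xb)$ be the category of \emph{local systems}, meaning finite locally free $\bB_\alpha$-modules on $\Xb_v$. Let $\nu:\Xb_v\to\Xb_\et$ be the projection.

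\begin{theo}[{\cite[Theorem 1.1]{Yu}}]\label{thm:Yu}
For finite $\alpha$ there is a canonical isomorphism of \'etale sheaves
$\RH:R^1\nu_*\GL_r(\bB_\alpha)\cong\mathrm{MIC}_r(X_\alpha)$.
\end{theo}

\begin{conj}[{\cite[Conjecture 1]{Yu}}]\label{conj}
If $K$ is an algebraically closed field, there is a canonical rank-preserving equivalence $\LS_\infty(\Xb)\simeq\Con_\infty(X)$.
\end{conj}

Several global results are known. For $\alpha=1$ and proper $\Xb$, an equivalence is given by the $p$-adic Simpson correspondence of Faltings \cite{Fal} and Heuer \cite{Heu23}. For general $\alpha$, nilpotent objects are treated in \cite{LMNQ}, and Hitchin-small objects on liftable semistable models in \cite{LMNQW}. A version for small objects over Robba rings is in \cite{CLWYZ}. Without smallness, Bhatt and Zhang describe $v$-vector bundles as Higgs bundles twisted by a gerbe on the cotangent bundle, the Simpson gerbe. Bhatt, Heuer, Petrov and Vologodsky have announced a $B_{\mathrm{dR}}^+$-deformation of this twisted equivalence for partially proper spaces. See \cite{Bha} for both.

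\subsection{The correspondence on affinoids}

Modulo $t$, a $t$-connection is a Higgs bundle. The joint eigenvalues of its Higgs field form its \emph{spectral variety}, a reduced closed subspace of $T^*\Xb$ which is finite over $\Xb$. By Theorem \ref{thm:Yu}, a local system also has a spectral variety. For $Z\subseteq T^*\Xb$, let $\LS_{\alpha,Z}$ and $\Con_{\alpha,Z}$ be the full subcategories of objects whose spectral variety is contained in $Z$. Let $\lambda$ be the tautological $1$-form on $T^*\Xb$. Over a field, we call $Z$ \emph{isotropic} if $d\lambda$ pulls back to zero along every morphism from a smooth rigid space to $Z$.

Our main theorem is the following.

\begin{theo}\label{thm:main}
Let $K=C$ be the completed algebraic closure of a complete discretely valued extension of $\Q_p$ with perfect residue field, for example $C=\mathbb{C}_p$. Assume that $\Xb$ is affinoid, and let $2\leq\alpha\leq\infty$.
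\begin{enumerate}[(1)]
\item The spectral variety of every object of $\LS_\alpha(\Xb)$ or $\Con_\alpha(X)$ is isotropic.
\item For every isotropic closed subspace $Z\subseteq T^*\Xb$ which is finite over $\Xb$, there is an exact $B_\alpha$-linear rank-preserving equivalence
\[\LS_{\alpha,Z}(\Xb)\simeq\Con_{\alpha,Z}(X).\]
It extends to an equivalence of stacks on $\Xb_\et$ which induces $\RH$ and is compatible with reduction in $\alpha$.
\item For every $r$, the isomorphism $\RH$ lifts to a bijection
\[H^1_v\big(\Xb,\GL_r(\bB_\alpha)\big)\cong\mic_r(X_\alpha).\]
\item If $\dim\Xb=1$, the equivalences can be chosen compatibly for all spectral varieties, and they give $\LS_\alpha(\Xb)\simeq\Con_\alpha(X)$.
\end{enumerate}
\end{theo}

The map $\RH$ for $\alpha=\infty$ is provided by Theorem \ref{thm:twisted} below. A finite union of isotropic subspaces is isotropic, so any finite diagram of objects is covered by (2). A smooth affinoid over $B_\alpha$ always lifts to $B_\infty$, since the successive obstructions lie in $H^2(\Xb,T_{\Xb})=0$. Thus our convention on $X$ is no restriction here.

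\subsection{Counterexamples}

The next theorem shows that the hypotheses on $\alpha$ and $X$ are needed, and that the conclusion cannot be strengthened to Conjecture \ref{conj}.

\begin{theo}\label{thm:counter}
Let $K=C$ be any complete algebraically closed extension of $\Q_p$.
\begin{enumerate}[(1)]
\item On the two-dimensional affinoid torus there is a Higgs line bundle whose class is not the image under $\RH$ of any $v$-line bundle. So Theorem \ref{thm:main}(3) fails for $\alpha=1$.
\item On the closed unit disc, for $\alpha\geq2$, no bijection $H^1_v(\Xb,\GL_1(\bB_\alpha))\cong\mic_1(X_\alpha)$ commutes with the automorphisms of $X$.
\item On the closed unit bidisc, there is no exact fully faithful functor $\LS_\infty(\Xb)\to\Con_\infty(X)$ which preserves ranks and spectral varieties.
\item There is an $X$ with $\Xb=E\times\bA^1$, where $E$ is an elliptic curve, for which Theorem \ref{thm:main}(3) fails for every $\alpha\geq2$, and for which there is no rank-preserving equivalence of categories $\LS_\infty(\Xb)\simeq\Con_\infty(X)$.
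\end{enumerate}
\end{theo}

By (4), Conjecture \ref{conj} is false whatever meaning is given to the word ``canonical''.

\subsection{Splitting a gerbe on spectral varieties}

The proof of Theorem \ref{thm:main} has two steps. On a smooth space lifted to $B_2$, every $1$-form $\eta$ defines an $\cO$-torsor $\cP_\eta$ for the $v$-topology. A \emph{splitting} of an $\cO$-torsor is a lift along the logarithm $\Gm\to\cO$, and splittings form a $\mu_{p^\infty}$-gerbe (Subsection \ref{subsec:split}). The gerbe of $\cP_\lambda$ plays the role of the Simpson gerbe.

\begin{theo}\label{thm:twisted}
Let $K$ and $X$ be arbitrary. Let $Z\subseteq T^*\Xb$ be a spectral subspace (Definition \ref{def:spectral}) and $L$ a splitting of $\cP_\lambda|_Z$. For $1\leq\alpha\leq\infty$ there is a canonical $B_\alpha$-linear rank-preserving equivalence of exact categories
\[\bV_L:\Con_{\alpha,Z}(X)\to\LS_{\alpha,Z}(\Xb).\]
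It is compatible with isomorphisms of $L$, shrinking of $Z$, \'etale pullback and reduction in $\alpha$, and it induces $\RH^{-1}$ for finite $\alpha$. Moreover, Theorem \ref{thm:Yu} also holds for $\alpha=\infty$.
\end{theo}

We do not claim the principle behind Theorem \ref{thm:twisted}. Twisting on the spectral variety goes back to \cite{Fal,Heu23}, the role of $\mu_{p^\infty}$ appears in \cite{HX}, and a deformed twisted equivalence is announced in \cite{Bha}. We give a direct proof because we need it for affinoids, which are not partially proper, and in a form comparable with $\RH$. The main work is the second step.

\begin{theo}\label{thm:vanishing}
Let $C$ be as in Theorem \ref{thm:main}. Let $P$ be a smooth affinoid over $C$ with a lift to $B_2$, let $Z\subseteq P$ be a closed analytic subspace, and let $\eta\in\Omega^1(P)$. If $d\eta$ pulls back to zero along every morphism from a smooth rigid space to $Z$, then $\cP_\eta|_Z$ has a splitting.
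\end{theo}

The case $Z=P$ is predicted by Bosco's conjecture on the pro-\'etale cohomology of affinoids \cite[Conjecture 7.11]{Bos}. He proves that conjecture for curves, and its Stein analogue is proved in \cite{CDN,CN}. We deduce what we need from his comparison theorem and a finiteness property of the Cartier operator. This is the only place where the hypothesis on $C$ is used, and we do not know how to remove it. For singular $Z$, we extend $\eta$ to a closed form on a neighbourhood of $Z$, up to an exact form.

\subsection{Notations}

\noindent(1) On a $v$-site, $\cO$ is the completed structure sheaf and $\Gm=1+\cO^{\circ\circ}$. The sequence $0\to\mu_{p^\infty}\to\Gm\xrightarrow{\log}\cO\to0$ is exact. The \'etale and $v$-cohomology of $\mu_{p^\infty}$ agree \cite[\S14]{Sch17}.

\noindent(2) A bar denotes reduction modulo $t$. Fontaine's map is $\theta$, and Higgs fields are denoted by $\vartheta$. The spectral variety of $M$ is $\Sigma(M)$.

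\noindent(3) When $K=C$ is algebraically closed, $k$ is its residue field and $\overline{\Q}_p\subset B_\infty$ is the canonical embedding. We write $\BB$ for the Fr\'echet algebra of functions on $\mathrm{Spa}(A_{\inf})\setminus\{p[p^\flat]=0\}$, and $\bB$ for the corresponding $v$-sheaf. We use the exact sequences \cite[\S II.2]{FS}
\begin{equation}\label{eq:fund}
0\to\Q_p\to\bB\xrightarrow{\varphi-1}\bB\to0,\qquad
0\to\Q_p\xrightarrow{t}\bB^{\varphi=p}\xrightarrow{\theta}\cO\to0.
\end{equation}
The second one maps to the logarithm sequence, since $\bB^{\varphi=p}=\varprojlim_{u\mapsto u^p}\Gm$.

\section{Foundations on spectral varieties}

\subsection{Toric charts and spectral varieties}

Let $U=\mathrm{Spa}(A)$ be \'etale over $X$ with a toric chart, that is, a standard \'etale map to a torus with coordinates $T_1,\dots,T_d$. Write $D_i$ for the contraction of $D$ with $\partial/\partial T_i$, and $\vartheta_i=\overline{D}_i$. Let $y_i$ be the fibre coordinates on $T^*\overline U$, so that $\lambda=\sum y_i\,dT_i$. Let $U_n=\mathrm{Spa}(A_n)$ be obtained by adjoining all $T_i^{1/p^n}$, and let $\overline U_\infty\to\overline U$ be the resulting perfectoid cover with group $\Gamma=\Z_p^d$.

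For finite $\alpha$, work modulo $t^\alpha$ and put $\widehat A_\infty=\bB_\alpha(\overline U_\infty)$. Besides Theorem \ref{thm:Yu}, we use the following two facts from \cite[Subsections 3.3 and 4.5]{Yu}.
\begin{enumerate}
\item[(Y1)] The map $T_i^{1/p^n}\mapsto[(T_i^\flat)^{1/p^n}]$ identifies $A_n$ with the $p^n\Gamma$-analytic vectors of $\widehat A_\infty$. An element $\gamma=(c_i)\in p^n\Gamma$ acts on $A_n$ by $\exp(\sum c_i\,tT_i\,\partial/\partial T_i)$.
\item[(Y2)] Let $M$ be a free $A$-module with a $t$-connection. For $n\gg0$, the formula
\begin{equation}\label{eq:action}
\gamma(m\otimes b)=\exp\Big(\sum c_iT_iD_i\Big)(m)\otimes\gamma(b)
\end{equation}
defines an action of $p^n\Gamma$ on $M\otimes_A\widehat A_\infty$, hence a local system on $\overline U_n$. Its image under $\RH$ is the class of $M$.
\end{enumerate}

\begin{defi}\label{def:spectral}
A \emph{spectral subspace} is a closed subdiamond $Z\subseteq T^*\Xb$ which, locally on $\Xb$, is the zero locus of finitely many elements of $\overline A[y_1,\dots,y_d]$, including a monic element of each $\overline A[y_i]$.
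\end{defi}

Over a field, these are the reduced closed subspaces which are finite over $\Xb$. The spectral variety $\Sigma(M)$ is the spectral subspace cut out by the coefficients of $\det\big(\sum\xi_i(y_i-\vartheta_i)\big)$, viewed as a polynomial in $\xi$. This polynomial depends only on the \'etale local isomorphism class of $M$. So $\Sigma(\bL):=\Sigma(\RH(\bL))$ is defined for a local system $\bL$. By (Y2) it depends only on $\bL/t$, and we use this to define it for $\alpha=\infty$.

The following is an elementary case of Gabber's involutivity theorem \cite{Gab}.

\begin{lemma}\label{lem:isotropic}
Let $K=C$ be an algebraically closed field and $\alpha\geq2$. The spectral variety of every object of $\Con_\alpha(X)$ or $\LS_\alpha(\Xb)$ is isotropic.
\end{lemma}

\begin{proof}
The claim is \'etale local, so consider $Z=\Sigma(M)$ with $M\in\Con_2(X)$. Since $\overline M$ is torsion free, each component of $Z$ dominates a component of $\Xb$. Over a dense Zariski open subset of $\Xb$, the space $Z$ is \'etale locally a disjoint union of graphs of $1$-forms $\eta_j$. There, choose a basis adapted to the generalized eigenspaces of $\vartheta$. Then $D=td+\Theta_0+t\Theta_1$, where $\Theta_0$ is block diagonal and the diagonal blocks of $\Theta_1$ vanish. The $j$-th diagonal block of $D^2=0$ is $t\,d\Theta_{0,j}+\Theta_{0,j}\wedge\Theta_{0,j}=0$. Taking the trace gives $d\eta_j=0$.

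By density, $d\lambda$ vanishes on a resolution $Z'\to Z$. If $Y$ is smooth and maps to $Z$, the smooth locus of $(Y\times_ZZ')_{\mathrm{red}}$ has an open subset which is smooth over $Y$ and whose image meets every component of $Y$. Hence $d\lambda$ vanishes on $Y$.
\end{proof}

\subsection{Torsors of lifts and their splittings}\label{subsec:split}

Let $Y$ be smooth over $B_2$. The lifts $\tx$ of a perfectoid point $x:S\to\overline Y$ to a $\bB_2(S)$-point of $Y$ form a $v$-torsor under the tangent bundle, because two lifts differ by $t$ times a derivation. This is the Higgs--Tate torsor of \cite{AGT}. For $\eta\in\Omega^1(\overline Y)$, let $\cP_\eta$ be its push-out along $\eta$, and write $[\tx]$ for the section defined by $\tx$. The class $[\cP_\eta]\in H^1_v(\overline Y,\cO)$ is $\cO(\overline Y)$-linear in $\eta$. We form $\cP_\lambda$ using $Y=T^*X_2$. It is also the push-out of the torsor of lifts for $X_2$, pulled back to $T^*\Xb$.

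For a function $f$ on a diamond, let $\delta(f)$ be the $\cO$-torsor of lifts of $f$ to $\bB_2$. If $f\in\cO(\overline Y)$ lifts to $\widetilde f\in\cO(Y)$, then $[\tx]\mapsto\tx(\widetilde f)$ is an isomorphism
\begin{equation}\label{eq:exact}
\cP_{df}\cong\delta(f).
\end{equation}

\begin{defi}
A \emph{splitting} of an $\cO$-torsor $\cP$ on $Z_v$ is a $\Gm$-torsor $L$ with a map $\ell:L\to\cP$ which is equivariant for $\log$. A splitting exists if and only if the boundary $\ob(\cP)\in H^2(Z,\mu_{p^\infty})$ of $[\cP]$ vanishes.
\end{defi}

The isomorphisms between two splittings form a $\mu_{p^\infty}$-torsor. For a spectral subspace $Z$, a \emph{splitting on $Z$} means a splitting of $\cP_\lambda|_Z$.

Let $U$ have a toric chart. Over $\overline U_\infty$ we have the lift $\tx_0:T_i\mapsto[T_i^\flat]$, and $\gamma\tx_0(T_i)=e^{c_it}[T_i^\flat]$. Hence $\gamma[\tx_0]-[\tx_0]=\sum c_iT_iy_i$. The functions $T_iy_i$ are bounded on $Z$. So for $n\gg0$ the cocycle $\gamma\mapsto\exp(\sum c_iT_iy_i)$ on $p^n\Gamma$ defines a splitting on $Z\times_{\Xb}\overline U_n$. We call it the \emph{toric splitting}.

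\begin{lemma}\label{lem:local}
Let $Z$ be a spectral subspace. If $S\to\Xb$ is a strictly totally disconnected perfectoid space, so is $Z_S=Z\times_{\Xb}S$. \'Etale locally on $\Xb$, splittings on $Z$ exist and any two are isomorphic.
\end{lemma}

\begin{proof}
The map $\pi:Z\to\Xb$ is quasi-compact and separated, and its fibre over a geometric point is a finite disjoint union of copies of that point. The first claim follows from \cite[Proposition 13.6 and Lemma 7.19]{Sch17}. Computing stalks gives $R^1\pi_*\mu_{p^\infty}=0$, which proves local uniqueness. The toric splittings give local existence.
\end{proof}

\begin{lemma}\label{lem:exactsplit}
Let $K=C$ be an algebraically closed field.
\begin{enumerate}[(1)]
\item For every function $f$ on a diamond over $C$, the torsor $\delta(f)$ has a splitting $L_f$.
\item Let $\cP$ be an $\cO$-torsor on a reduced curve $Z$ with normalization $Z'$. A splitting on $Z'$, a splitting at each $C$-point of $Z$, and an isomorphism between the two at each $C$-point of $Z'$ determine a splitting on $Z$. The splittings at points and the isomorphisms always exist.
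\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a homomorphism $\chi:\Q_p\to1+\mathfrak m_{\overline\Q_p}$ which extends $\exp$ on $p^2\Z_p$. Then $\log\circ\chi$ is the inclusion. By \eqref{eq:fund}, $\mathcal Q_f=\{b\in\bB^{\varphi=p}:\theta(b)=f\}$ is a $\Q_p$-torsor, and its push-out along $\Q_p\subset\cO$ is $\delta(f)$. Take $L_f=\chi_*\mathcal Q_f$.

(2) The map $Z'\to Z$ is a $v$-cover. As a diamond, $Z'\times_ZZ'$ is the disjoint union of the diagonal and a discrete set of $C$-points. So the data define a descent datum. The last claim holds because $C$ is algebraically closed.
\end{proof}

\section{Twisted $p$-adic Riemann--Hilbert correspondence}

This section proves Theorem \ref{thm:twisted}. Fix $Z$, $L$, a finite $\alpha$, and $M\in\Con_{\alpha,Z}(X)$. The fibre of $\bV_L(M)$ at a point $x$ will be $\tx^*M$ for a lift $\tx$. The Taylor series which should compare two lifts need not converge, and we use $L$ to sum it.

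\subsection{Local construction}

Let $U=\mathrm{Spa}(A)\subseteq X$ be an open subspace with a toric chart on which $M$ is free. Let $x:S\to\overline U$ with $S$ strictly totally disconnected, and put $\Lambda=\bB_\alpha(S)$. A \emph{frame} over $S$ is a pair $(\tx,e)$, where $\tx$ is a lift of $x$ to a $\bB_\infty(S)$-point of $X$, and $e\in L(Z_S)$ satisfies $\ell(e)=[\tx]$. Lifts $\tx$ correspond to lifts of the $x(T_i)$. The choices of $e$ are the sections of a $\mu_{p^\infty}$-torsor on $Z_S$. So frames exist by Lemma \ref{lem:local}.

For a lift $\tx$, define a pairing $\Lambda[y]\times M\to\tx^*M$, linear in the first variable, by $\langle y^J,m\rangle=\tx^*(D^Jm)$. The Leibniz rule gives
\begin{equation}\label{eq:pairing}
\langle y_ig,m\rangle=\langle g,D_im\rangle,\qquad
\langle g,fm\rangle=\sum_{|J|<\alpha}\frac{t^{|J|}}{J!}\,\tx(\partial_T^Jf)\,\langle\partial_y^Jg,m\rangle.
\end{equation}
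Choose monic polynomials $\sum_ja_{ij}y_i^j\in A[y_i]$ whose reductions annihilate $\vartheta_i$, and put $\chi_i=\sum_j\tx(a_{ij})y_i^j$. Let
\[R=\varprojlim_N\Lambda[y]/(\chi_1^N,\dots,\chi_d^N).\]
Since $t$ is nilpotent, $R$ does not depend on $\tx$. The derivations $\partial/\partial y_i$ extend to $R$.

\begin{lemma}
The pairing vanishes on $(\chi_1^N,\dots,\chi_d^N)$ for $N\gg0$, so it extends to $R$.
\end{lemma}

\begin{proof}
The operator $Q=\sum_jD_i^j\circ a_{ij}$ maps $M$ into $tM$. By \eqref{eq:pairing},
\[\langle g,Qm\rangle=\langle\chi_ig,m\rangle+t\langle\Theta g,m\rangle,\]
where $\Theta$ is a differential operator on $\Lambda[y]$ of order less than $\alpha$. Therefore, if $\langle\chi_i^N\Lambda[y],M\rangle\subseteq t^j\tx^*M$, then $\langle\chi_i^{N+\alpha+1}\Lambda[y],M\rangle\subseteq t^{j+1}\tx^*M$. Now use induction on $j$.
\end{proof}

Let $\tx'$ be a second lift and put $v_i=(\tx'(T_i)-\tx(T_i))/t$. Suppose that $g\in R$ satisfies $\partial g/\partial y_i=v_ig$ for all $i$. Then \eqref{eq:pairing} and Taylor's formula give $\langle g,fm\rangle=\tx'(f)\langle g,m\rangle$. So $m\mapsto\langle g,m\rangle$ induces a $\Lambda$-linear map
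\[\varepsilon_g:\tx'^*M\to\tx^*M.\]
Suppose that $g'$ is related in the same way to $\tx'$ and a third lift. Represent it by a polynomial $\sum g'_Jy^J$. Then $\varepsilon_g\varepsilon_{g'}(m)=\sum g'_J\langle g,D^Jm\rangle=\langle gg',m\rangle$. Thus
\begin{equation}\label{eq:cocycle}
\varepsilon_g\circ\varepsilon_{g'}=\varepsilon_{gg'},\qquad\varepsilon_1=\mathrm{id}.
\end{equation}

\begin{lemma}\label{lem:g}
Let $(\tx,e)$ and $(\tx',e')$ be frames and let $u=e'/e\in\Gm(Z_S)$. There is $g\in R$, topologically unipotent in each $\Lambda[y]/(\chi_i^N)_i$, with $\log g=v\cdot y$ and $g=u$ on $\Sigma(M)_S$. It satisfies $\partial g/\partial y_i=v_ig$.
\end{lemma}

\begin{proof}
Let $Z'$ be the diamond of the finite $\cO(S)$-algebra $R/(t,\chi_1,\dots,\chi_d)$. It is strictly totally disconnected and contains $\Sigma(M)_S$ as a closed union of connected components. The solutions of $\log g=\overline v\cdot y$ form a $\mu_{p^\infty}$-torsor on $Z'$, which is therefore trivial. The element $u$ is a section over $\Sigma(M)_S$. It extends to $Z'$, because locally constant functions extend from closed subsets of profinite sets.

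The extension is a $p^n$-th root of $\exp(p^n\overline v\cdot y)$ for $n\gg0$, so it is a section of a finite \'etale cover. Finite \'etale covers of a complete Tate ring depend only on its diamond \cite[Lemma 15.6]{Sch17}. Hence the section lifts uniquely to each $\Lambda[y]/(\chi_i^N)_i$. The last claim follows by differentiating $\log g$.
\end{proof}

\subsection{Independence of choices}

\begin{prop}\label{prop:indep}
For $g$ as in Lemma \ref{lem:g}, the map $\varepsilon_g$ depends only on the two frames. It does not depend on $g$, on the $\chi_i$, or on the coordinates.
\end{prop}

\begin{proof}
An element of $\bB_\alpha(S)$ vanishes if it vanishes at all geometric points of rank one. So we may assume $S=\mathrm{Spa}(C',\cO_{C'})$ with $C'$ algebraically closed. Then $R=\prod_z\Lambda[[y-\tz]]$, where $z$ runs over the common zeros of the $\overline\chi_i$ and $\tz\in\Lambda^d$ lifts $z$. Let $1_z$ be the idempotents. By \eqref{eq:cocycle}, $\varepsilon_{1_z}$ is an idempotent endomorphism of $\tx^*M$, and modulo $t$ it is the spectral projector of $\vartheta$ at $z$. If $z\notin\Sigma(M)$ it is therefore zero, and by \eqref{eq:pairing} the pairing vanishes on the factor $z$.

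Introduce variables $w_1,\dots,w_d$ and the formal Taylor series
\begin{equation}\label{eq:taylor}
\Phi(m)=\sum_J\frac{w^J}{J!}\tx^*(D^Jm)=\sum_{z\in\Sigma(M)_S}e^{\tz\cdot w}\phi_z(w),\qquad
\phi_z(w)=\big\langle1_ze^{w\cdot(y-\tz)},m\big\rangle.
\end{equation}
Each $\phi_z$ is a polynomial. The series $e^{\tz\cdot w}$ are linearly independent over $\Lambda[w]$, since this is true modulo $t$. So $\Phi$ determines the $\phi_z$. Let $\tu_z\in\Lambda$ be the unique lift of $u(z)$ with $\log\tu_z=\tz\cdot v$. The component of $g$ at $z$ is $\tu_ze^{v\cdot(y-\tz)}$, whence
\begin{equation}\label{eq:pointwise}
\varepsilon_g(m)=\sum_{z\in\Sigma(M)_S}\tu_z\,\phi_z(v).
\end{equation}
This does not involve $g$ or the $\chi_i$.

Let $T'$ be other coordinates. Computed modulo $t^{\alpha+1}$, the point $T\mapsto\tx(T)+tw$ has coordinates $\tx(T')+tw'$. Here $w'\in\Lambda[w]^d$ has no constant term, is linear modulo $t$, and satisfies $w'(v)=v'$. The pullback of $M$ to $\Lambda[[w]]$ along this point has the ordinary integrable connection $D_i\otimes1+1\otimes\partial/\partial w_i$, which is independent of the coordinates by the chain rule. The map $\Phi$ is its unique horizontal trivialization which is the identity at $w=0$. Hence $\Phi(w)=\Phi'(w')$.

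For each covector $z$ we have $\tz'\cdot w'=\tz\cdot w+tq_z(w)$ with $q_z$ a polynomial, and $e^{tq_z}$ is also a polynomial. Comparing the expansions \eqref{eq:taylor} gives $\phi_z(w)=e^{tq_z(w)}\phi'_z(w')$. Also $\tu'_z=\tu_ze^{tq_z(v)}$. So \eqref{eq:pointwise} is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twisted}}

By \eqref{eq:cocycle} and Proposition \ref{prop:indep}, the modules $\tx^*M$ attached to the frames over $S$ form a transitive system of isomorphisms. Let $\bV_L(M)(S)$ be its limit. This commutes with base change in $S$, and the spaces $S$ considered form a basis of $\Xb_v$. We obtain a local system $\bV_L(M)$ of the same rank as $M$. By construction, $\bV_L$ is a $B_\alpha$-linear functor which preserves and reflects exactness, and it has the stated compatibilities.

Suppose that $L$ is the toric splitting on $\overline U_n$, with $n$ large. The frame $(\tx_0,1)$ identifies $\bV_L(M)(\overline U_\infty)$ with $M\otimes_A\widehat A_\infty$. To compare this frame with its translate by $\gamma$, we have $v_i=\tx_0(T_i)(e^{c_it}-1)/t$, and we may take for $g$ the convergent series $\exp(v\cdot y)$. The identity $T^jD^j=\prod_{l<j}(TD-lt)$ gives
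\[\sum_j\frac1{j!}\Big(\frac{e^{ct}-1}{t}\Big)^jT^jD^j=\exp(cTD).\]
So $\gamma$ acts by \eqref{eq:action}. Every splitting is \'etale locally toric. By (Y2), $\RH(\bV_L(M))$ is therefore the class of $M$. In particular $\bV_L$ preserves spectral varieties. By Theorem \ref{thm:Yu}, every object of $\LS_{\alpha,Z}$ is \'etale locally in its essential image.

Both sides are \'etale stacks, so it remains to prove full faithfulness \'etale locally. Let $N=\mathcal{H}om(M,M')$, which we may assume free. It suffices to show that for $n\gg0$
\[(N\otimes_A\widehat A_\infty)^{p^n\Gamma}=(N\otimes_AA_n)^{D=0}.\]
In a basis of $N$, the action \eqref{eq:action} has a matrix $G_\gamma$ such that $G_\gamma^{-1}$ is analytic on $p^n\Gamma$. The coordinate vector $b$ of an invariant element satisfies $\gamma(b)=G_\gamma^{-1}b$. So $b$ is analytic and has entries in $A_n$, by (Y1). On $N\otimes_AA_n$ the action is $\exp(\sum c_iT_iD_i)$, again by (Y1), and its invariants are the horizontal sections. This proves the theorem for finite $\alpha$.

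For $\alpha=\infty$, each category is the limit of its truncations. Indeed, a basis modulo $t$ on an affinoid, respectively an affinoid perfectoid, lifts to all levels by acyclicity. The same $L$ serves for every $\alpha$, so $\bV_L$ is an equivalence for $\alpha=\infty$. By Lemma \ref{lem:local}, the induced maps on sheaves of isomorphism classes exist locally and do not depend on $L$ or $Z$. They glue to an isomorphism $\RH:R^1\nu_*\GL_r(\bB_\infty)\cong\mathrm{MIC}_r(X_\infty)$. \qed

\begin{rmk}
Let $\alpha=1$ and let $Z$ be the graph of a form $\eta$. Then $L$ is a splitting of $\cP_\eta$, and $\varepsilon_g$ is multiplication by $e'/e$. So $\bV_L(\cO,\eta)$ is the line bundle associated with $L$, and this line bundle has spectral variety $Z$.
\end{rmk}

\section{Closed forms on affinoids}

This section proves Theorems \ref{thm:vanishing} and \ref{thm:main}. Let $C$ be as in Theorem \ref{thm:main}, put $W=W(k)$, and let $P$ be a smooth affinoid over $C$ with a lift to $B_2$. We may assume that $P$ is connected.

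\subsection{Frobenius on Hyodo--Kato cohomology}

A \emph{completed free module} is the $p$-adic completion of a free $W$-module. These modules are projective among derived $p$-complete modules. If $E$ is one, with basis $I$, and $G$ is a Fr\'echet space over $W[1/p]$, then $E\hot G$ is the space of null families in $G$ indexed by $I$.

By \cite{Tem17}, $P$ has an \'etale hypercover by generic fibres of affine strictly semistable formal schemes. Their special fibres form a simplicial log scheme $Y_\bullet$ over $k$. Let $Q^\bullet$ be a complex of completed free modules which represents its log crystalline cohomology over the Hyodo--Kato base $W^0$. Put $H^i=H^i_v(P,\bB)$.

\begin{theo}[Bosco]\label{thm:Bosco}
There are $\BB$-linear isomorphisms $H^i/H^i[t]\cong H^i(Q^\bullet\hot\BB)$ under which $\varphi$ corresponds to $p^{-i}\varphi$.
\end{theo}

\begin{proof}
We explain the translation from \cite{Bos}. Theorem 4.1 there is a Frobenius-equivariant isomorphism
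\[R\Gamma_\et(P,L\eta_tR\nu_*\bB)\simeq\big(R\Gamma_{\mathrm{HK}}(P)\otimes\BB[\log[p^\flat]]\big)^{N=0},\]
where the tensor product is solid. By hyperdescent and the local-global compatibility of \cite[\S3]{Bos}, we have $R\Gamma_{\mathrm{HK}}(P)=Q^\bullet[1/p]$. For Fr\'echet spaces, the solid tensor product is the completed one. The monodromy $N$ is nilpotent on the cohomology of each $Y_n$ \cite{Mok}, hence on each cohomology group of $Y_\bullet$. So $\exp(\pm N\log[p^\flat])$ identifies the cohomology of the right side with $H^i(Q^\bullet\hot\BB)$, compatibly with $\varphi$.

The map from $L\eta_tR\Gamma_v(P,\bB)$ to the left side is an isomorphism after inverting $t$. It is also an isomorphism modulo $t$, by \cite[Proposition 6.12]{BMS}, because the sheaves $R^i\nu_*(\bB/t)\cong\prod_\Z\Omega^i$ are acyclic on $P$. So it is an isomorphism. Finally, multiplication by $t^i$ identifies $H^i/H^i[t]$ with $H^i(L\eta_tR\Gamma_v(P,\bB))$ \cite[Lemma 6.4]{BMS}.
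\end{proof}

A semilinear operator on a torsion $W$-module is \emph{locally finite} if every element lies in a stable submodule of finite length. This property passes to subquotients. It also passes to extensions, since the skew polynomial ring over $W$ is noetherian.

\begin{lemma}\label{lem:LF}
On $M=H^1(Q^\bullet)$ there is an operator $V$ with $\varphi V=V\varphi=p$, and $V$ is locally finite on $M/p$.
\end{lemma}

\begin{proof}
First consider one term $Y=Y_n$. Its cohomology is computed by the log de Rham complex $\omega^\bullet$ of a formal lift with Frobenius. The Cartier isomorphism \cite[Theorem 4.12]{Kat} shows that $\varphi:\omega^\bullet\to\eta_p\omega^\bullet$ is a quasi-isomorphism modulo $p$, and hence a quasi-isomorphism (cf. \cite[\S2.4]{BLM}). So $H^0(Y)=W^{\pi_0(Y)}$, and $\varphi$ is injective on $H^1(Y)$ with image $pH^1(Y)$. Thus $V=p\varphi^{-1}$ is defined on $H^1(Y)$, and it kills $H^1(Y)[p]$.

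On $1$-forms, $\varphi/p$ lifts the inverse of the Cartier operator $\mathcal C$. Hence, in $H^1(Y)/p\subseteq H^1_{\mathrm{dR}}(Y)$, the class $V^j[\omega]$ is represented by $\mathcal C^j(\omega\bmod p)$. These forms span a finite-dimensional $k$-vector space, by an argument of Anderson \cite{And}. Namely, restrict to a dense smooth affine open subset, which is injective on forms. There the closed forms are a direct summand of $\Omega^1$ over the $p$-th powers, so $\mathcal C$ extends to a $p^{-1}$-linear endomorphism of $\Omega^1$. Filter this module by the degree in fixed algebra and module generators. Then $\deg\mathcal C(\omega)\leq\deg(\omega)/p+c$ for a constant $c$, so the iterates have bounded degree.

Call a $W[V]$-module $N$ \emph{good} if $V$ is locally finite on $N/p$ and on $N[p]$. We have shown that each $H^1(Y_n)$ is good. By the snake lemma, kernels of maps between good modules and extensions of good modules are good. The descent spectral sequence gives an exact sequence
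\[0\to M_1\to M\to\ker\big(H^1(Y_0)\to H^1(Y_1)\big)\to M_2,\]
where $M_i=H^i(\pi_0(Y_\bullet),W)$ is finitely generated with bijective $\varphi$. A diagram chase shows that $\varphi$ is injective on $M$ and that its image contains $pM$. So $V=p\varphi^{-1}$ is defined on $M$. The sequence is $V$-equivariant, and therefore $M$ is good.
\end{proof}

\begin{prop}\label{prop:two}
We have $H^2[t^2]=H^2[t]$, and $\varphi-1$ is surjective on $H^1$.
\end{prop}

\begin{proof}
Let $Z^i\subseteq Q^i$ be the cocycles. They form a direct summand. For a Fr\'echet space $G$, the cocycles of $Q^\bullet\hot G$ are $Z^i\hot G$, because continuous functionals separate the points of $G$. Null families lift along surjections of Fr\'echet spaces. So in the exact sequence
\[0\to Q^\bullet\hot\BB\xrightarrow{t}Q^\bullet\hot\BB\to Q^\bullet\hot(\BB/t)\to0\]
the last map is surjective on cocycles. Hence $H^2/H^2[t]$ has no $t$-torsion, which is the first claim.

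The group $H^1[t]$ is a quotient of $H^0_v(P,\bB/t)=\prod_\Z\cO(P)$, and its Frobenius is induced by $p^{-1}$ times the shift. So $\varphi-1$ is surjective on it. It remains to show that $1-\varphi/p$ is surjective on
\[M_\BB=\mathrm{coker}(Q^0\hot\BB\to Z^1\hot\BB).\]
By projectivity, $M_\BB$ can be computed from any presentation of $M$ by completed free modules, and $M\mapsto M_\BB$ is a right exact functor.

Lift a basis of $M/p$ to obtain a map $E\to M$ from a completed free module with $E/p=M/p$. It is surjective because $M$ is derived $p$-complete. Lift $V$ and $\varphi$ to semilinear operators $\widetilde V$ and $\widetilde\varphi$ on $E$. By Lemma \ref{lem:LF}, $\widetilde V$ is locally finite on each $E/p^n$. The Fitting decomposition then gives $E=E'\oplus E''$, where $\widetilde V^me\to0$ for each $e\in E'$, and $\widetilde V$ is bijective on $E''$. Since $k$ is algebraically closed, $E''$ has a topological basis of $\widetilde V$-fixed vectors.

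On $M_\BB$, the operator $V\otimes\varphi^{-1}$ is the inverse of $\varphi/p$. So $1-\varphi/p$ and $1-V\otimes\varphi^{-1}$ have the same image $I$. The map $1-\varphi^{-1}:\BB\to\BB$ is surjective \cite[\S II.2]{FS}, so $I$ contains the image of $E''\hot\BB$.

The topology of $\BB$ is defined by the norms $|\sum[a_n]p^n|_s=\sup|a_n|^sp^{-n}$ for $s>0$. Hence every element of $E'\hot\BB$ is the sum of a series $\sum_je_j\otimes[a_j]$ with $e_j\in E'[1/p]$, $a_j\in C^\flat$, and $\|e_j\||a_j|^s\to0$ for all $s>0$. Write it as $x_1+x_2$, where $x_1$ collects the terms with $|a_j|\leq1/2$. Consider
\[\sum_{|a_j|\leq1/2}\ \sum_{m\geq0}p^{-m}\widetilde\varphi^m(e_j)\otimes[a_j^{p^m}],\qquad
\sum_{|a_j|>1/2}\ \sum_{m\geq0}\widetilde V^m(e_j)\otimes[a_j^{1/p^m}].\]
The $s$-norms of their terms are at most $p^m2^{-s(p^m-1)}\|e_j\||a_j|^s$ and $2^s\|\widetilde V^me_j\||a_j|^s$ respectively. So both series converge. The operator $1-p^{-1}\widetilde\varphi\otimes\varphi$ sends the first to $x_1$, and $1-\widetilde V\otimes\varphi^{-1}$ sends the second to $x_2$. Thus $I=M_\BB$.
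\end{proof}

\subsection{The smooth case}

\begin{cor}\label{cor:smooth}
If $\eta\in\Omega^1(P)$ is closed, then $\ob(\cP_\eta)=0$.
\end{cor}

\begin{proof}
Let $\beta$ be the Bockstein operator on $H^*_v(P,\cO)$ defined by $\bB_2$. It is a derivation with $\beta^2=0$. By \eqref{eq:exact}, $[\cP_{f\,dg}]=f\beta(g)$. So $\beta[\cP_\eta]$ is the image of $d\eta$ under the second exterior power of $\eta\mapsto[\cP_\eta]$, and it vanishes.

Let $c\in H^2_v(P,\Q_p)$ be the boundary of $[\cP_\eta]$ for the second sequence in \eqref{eq:fund}. It maps to $\ob(\cP_\eta)$. That sequence also maps to $0\to\bB\xrightarrow{t}\bB\to\bB/t\to0$, so the image $c'\in H^2$ of $c$ is killed by $t$. The image of $c'$ in $H^2_v(P,\bB/t)=\prod_\Z H^2_v(P,\cO)$ is invariant under $\varphi$, which shifts the factors. Its component at $\theta$ is $\beta[\cP_\eta]=0$, so this image is zero. Thus $c'\in tH^2\cap H^2[t]$, and $c'=0$ by Proposition \ref{prop:two}. The same proposition and the first sequence in \eqref{eq:fund} show that $H^2_v(P,\Q_p)\to H^2$ is injective. Hence $c=0$.
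\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}

By Corollary \ref{cor:smooth}, we may assume that $Z$ is nowhere dense. By principalization over $\cO(P)$ \cite{Tem18}, there is a composition $\pi:P'\to P$ of blow-ups with smooth centres such that $E=\pi^{-1}(Z)_{\mathrm{red}}$ is a divisor with strict normal crossings. Let $E_i$ be its components and $E_{ij}=E_i\cap E_j$. If $g_1,\dots,g_m$ define $Z$, let $P_n=\{|g_1|,\dots,|g_m|\leq|p^n|\}\subseteq P$.

\begin{lemma}\label{lem:extend}
For some $n$ there are a closed form $\eta'\in\Omega^1(P_n)$ and a function $f\in\cO(E)$ such that $\eta-\eta'$ pulls back to $df$ on every $E_i$.
\end{lemma}

\begin{proof}
Let $\iota:|E|\to|P'|$ be the inclusion of topological spaces. Let $\mathcal T$ be the sheaf on $|E|$ of pairs $(\eta',f)$, where $\eta'$ is a closed section of $\iota^{-1}\Omega^1_{P'}$, $f$ is a section of $\cO_E$, and $\pi^*\eta-\eta'$ restricts to $df$ on every $E_i$. A section $g$ of $\iota^{-1}\cO_{P'}$ acts by $(\eta',f)\mapsto(\eta'-dg,f+g)$. We claim that $\mathcal T$ is a torsor.

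Near a point of $E$, let $S$ be the intersection of the components through that point. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kie}, after shrinking, $P'$ is the product of $S$ and a polydisc, and the $E_i$ are its coordinate hyperplanes. Let $\rho$ be the retraction onto $S$. Radial integration defines an operator $h$ with $1-\rho^*=dh+hd$. It divides a term of degree $j$ by $j$, so it converges on any smaller polydisc. It commutes with restriction to each $E_i$.

Since $d\eta$ vanishes on $E_i$, the pair $(\rho^*\pi^*\eta+dh\pi^*\eta,0)$ is a local section of $\mathcal T$. Given two local sections, we may use the action to make their functions equal. The difference $\omega$ of their forms is then closed and vanishes on all $E_i$. So $\omega=d(h\omega)$ with $h\omega|_E=0$, and the action is transitive. If $dg=0$ and $g|_E=0$, then $g=\rho^*g+h\,dg=0$. This proves the claim.

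The space $|E|$ is the intersection of the quasi-compact open subsets $\pi^{-1}P_n$. Since $R\pi_*\cO_{P'}=\cO_P$ and $P_n$ is affinoid,
\[H^1(|E|,\iota^{-1}\cO_{P'})=\varinjlim_nH^1(\pi^{-1}P_n,\cO)=0.\]
So $\mathcal T$ has a global section $(\eta',f)$, and $\eta'$ is a closed form on some $\pi^{-1}P_n$. It descends to $P_n$ because $\pi_*\Omega^1_{P'}=\Omega^1_P$.
\end{proof}

To use \eqref{eq:exact} on $E$, we must lift both $E$ and $f$.

\begin{lemma}\label{lem:popescu}
The pullback of $\cP_{\eta-\eta'}$ to $E_v$ is isomorphic to $\delta(f)$.
\end{lemma}

\begin{proof}
Let $A=\cO(P)$ and let $\widetilde A$ be its lift to $B_2$. The spaces $E_{ij}\subseteq E_i\subseteq E$ come from projective $A$-schemes, and $f$ is algebraic by GAGA. By Popescu's theorem \cite{Pop}, the regular ring $A$ is a filtered colimit of smooth $\Q$-algebras. So these schemes, their inclusions and $f$ descend to one such algebra $A_0$. On a finite affine cover of each $E_i$ and $E_{ij}$, we also descend equations and a generating set of the relations among them.

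Since $A_0$ is smooth, $A_0\to A$ lifts to a ring homomorphism $A_0\to\widetilde A$. Base change gives $\widetilde E_{ij}\subseteq\widetilde E_i\subseteq\widetilde E$ over $\widetilde A$, and a lift $\widetilde f\in\cO(\widetilde E)$. The schemes $\widetilde E_i$ and $\widetilde E_{ij}$ are flat over $B_2$, because the relations lift. Their analytifications are therefore smooth over $B_2$.

For local lifts $\tx$ to $\widetilde E_i$ of a perfectoid point of $E_i$, consider $[\pi\circ\tx]\mapsto\tx(\widetilde f)$. Since $\eta-\eta'$ pulls back to $df$, this defines an isomorphism $\cP_{\eta-\eta'}\cong\delta(f)$ on $(E_i)_v$. Over $E_{ij}$ we can use lifts to $\widetilde E_{ij}$, so these isomorphisms agree there. They glue along the $v$-cover $\coprod E_i\to E$.
\end{proof}

We now finish the proof. On $P_n$ we have $\ob(\cP_\eta)=\ob(\cP_{\eta'})+\ob(\cP_{\eta-\eta'})$. The first term vanishes by Corollary \ref{cor:smooth}. The second vanishes on $E$, by Lemmas \ref{lem:popescu} and \ref{lem:exactsplit}(1). The map $E\to Z$ is a composition of proper maps $q$ whose geometric fibres are projective spaces, possibly points. For each of them, $q_*\mu_{p^\infty}=\mu_{p^\infty}$ and $R^1q_*\mu_{p^\infty}=0$. Hence $H^2(Z,\mu_{p^\infty})\to H^2(E,\mu_{p^\infty})$ is injective, and $\ob(\cP_\eta|_Z)=0$. \qed

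\subsection{Proof of Theorem \ref{thm:main}}

Part (1) is Lemma \ref{lem:isotropic}.

For (2), choose finitely many vector fields which generate $T_{\Xb}$. As functions on $T^*\Xb$ they are bounded on $Z$. So $Z$ is a closed subspace of a smooth affinoid open $P\subseteq T^*\Xb$. Theorem \ref{thm:vanishing} with $\eta=\lambda$ gives a splitting on $Z$, and Theorem \ref{thm:twisted} gives the equivalence.

For (3), partition both sets according to the spectral variety. For each $Z$ which occurs, choose an equivalence as in (2), and apply it to the objects whose spectral variety equals $Z$.

For (4), every spectral variety is a curve. Choose a splitting on the normalization of each irreducible spectral curve, which is possible by Theorem \ref{thm:vanishing}. Choose a splitting at each $C$-point of $T^*\Xb$, and an isomorphism at each $C$-point of each normalization. Lemma \ref{lem:exactsplit}(2) gives splittings $L_Z$ on all spectral curves $Z$, compatible with inclusions. Take the union of the equivalences $\bV_{L_Z}$. \qed

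\section{Counterexamples}

This section proves Theorem \ref{thm:counter}. The field $K=C$ is any complete algebraically closed extension of $\Q_p$. Section 4 is not used.

\subsection{The torus and the disc}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $\Xb=\mathrm{Spa}\,C\langle T_1^{\pm1},T_2^{\pm1}\rangle$. Let $Y\to\Xb$ be the cyclic cover $w^p=1+(\zeta_p-1)^pT_2$, with generator $\sigma(w)=\zeta_pw$. The form $\eta=\log(w)\,dT_1/T_1$ is defined on $\Xb$. Suppose that $\bL$ is a $v$-line bundle on $\Xb$ with $\RH(\bL)=[(\cO,\eta)]$.

On $Y$, the cocycle $(c_1,c_2)\mapsto w^{c_1}$ defines a splitting of $\cP_\eta$. By the remark at the end of Section 3, its line bundle is \'etale locally isomorphic to $\bL$. So the two differ by an analytic line bundle on $Y$. Put $w=1+(\zeta_p-1)z$. There is one point of $Y$ over the Gauss point, and its residue field is $k(z,T_1)$ with $z^p-z=T_2$. After shrinking $\Xb$ around the Gauss point, $\bL$ therefore has a basis $e$ on the toric tower of $Y$ with $\gamma e=w^{c_1}e$.

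Write $\sigma e=be$. Since $\sigma$ commutes with $\Gamma$, we have $\gamma b=\zeta_p^{c_1}b$. So $b=T_1^{1/p}b_0$ with $b_0\in\cO(Y)^\times$. From $\sigma^p=1$ we get $\prod_i\sigma^i(b_0)=T_1^{-1}$. Reduce this equation to $k(z,T_1)$. The $T_1$-adic valuation of the left side is divisible by $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
The automorphism $T\mapsto(1+t)T$ is the identity on $\Xb$, so it fixes every class of local systems. It sends $td+dT$ to $td+(1+t)dT$. An isomorphism between these two modulo $t^2$ would give a unit $g\in C\langle T\rangle$ with $g'=g$. There is none, since $\exp(T)\notin C\langle T\rangle$.
\end{proof}

\subsection{Exponential local systems}

From now on $\alpha=\infty$ unless stated otherwise. For $f\in\cO(\Xb)$, let $\bE_f$ be the rank one local system obtained from the $\Q_p$-torsor $\mathcal Q_f$ and the character $\chi:\Q_p\to\overline\Q_p^\times\subset B_\infty^\times$ of Lemma \ref{lem:exactsplit}. It commutes with pullback, and $\bE_{f+g}\cong\bE_f\otimes\bE_g$. Its reduction is the line bundle of $L_f$. So by \eqref{eq:exact}, applied locally, its spectral variety is the graph of $df$.

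\begin{lemma}\label{lem:gauss}
On $\bA^1$ with coordinate $s$, there is an extension $0\to\bE_{s^2}\to\bL\to\bE_0\to0$ which does not split on any neighbourhood of $0$.
\end{lemma}

\begin{proof}
The splittings $L_0$ and $L_{s^2}$ glue to a splitting on $Z=\{y(y-2s)=0\}$, by Lemma \ref{lem:exactsplit}(2). Under Theorem \ref{thm:twisted}, $\bE_0$ and $\bE_{s^2}$ correspond to $t$-connections $N_0$ and $N_1$ with Higgs fields $0$ and $2s\,ds$. Since $\bA^1$ is Stein, $\mathcal{H}om(N_0,N_1)$ has a global section $n$ with $\overline n(0)\neq0$. Add the off-diagonal term $n\,ds$ to the connection on $N_1\oplus N_0$. A splitting near $0$ would make $\overline n$ divisible by $s$.
\end{proof}

\subsection{The bidisc}

Let $\Xb=\mathrm{Spa}\,C\langle x,y\rangle$, and suppose that a functor as in Theorem \ref{thm:counter}(3) exists. Line bundles on $X$ are trivial. So the image of $\bE_f$ is $td+\omega_f$ for a closed form $\omega_f$ which lifts $df$. We fix one such $\omega_f$ for each $f$. By a \emph{line} we mean a map $l:s\mapsto z_0+sv$ from the unit disc, with $z_0,v\in\cO_C^2$ and $\|v\|=1$.

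\begin{lemma}\label{lem:line}
If $f-g$ vanishes to order two along a line $l$, then for every lift $\widetilde l$ of $l$,
\[\widetilde l^{\,*}(\omega_f-\omega_g)\in t\,\cO_C\langle s\rangle\,ds\pmod{t^2}.\]
\end{lemma}

\begin{proof}
Put $\omega=\omega_f-\omega_g$. The form $\overline\omega$ is closed and vanishes at each point of $l$. By Cartan's formula, $\widetilde l^{\,*}\omega$ modulo $t^2$ does not depend on the lift.

First suppose that $f-g=ch^2$, where $c\in C^\times$ and $(h,s)$ is a coordinate system on the bidisc in which $l$ is $s\mapsto(0,s)$. Lift these coordinates to $X$. Pull back the extension of Lemma \ref{lem:gauss} along $\sqrt c\,h$, and tensor it with $\bE_g$. This gives a non-split extension of $\bE_g$ by $\bE_f$. The functor is exact and fully faithful, so the de Rham complex of $td+\omega$ has nonzero $H^1$.

This complex is the Koszul complex of two operators $D_h\equiv2ch\pmod t$ and $D_s=t(\partial_s+\kappa)$ on $\cO(X_\infty)$, for some function $\kappa$. The operator $D_h$ is injective, and the functions of $s$ form a complement to its image, since this holds modulo $t$. Hence $H^1$ is the kernel of $D_s$ on the $t$-torsion free module $\mathrm{coker}(D_h)$. Dividing a nonzero element of the kernel by a power of $t$, we obtain $0\neq b\in C\langle s\rangle$ with $b'+\overline\kappa(0,s)b=0$. The Gauss norm is multiplicative and $\|b'\|\leq\|b\|$. So $\|\overline\kappa(0,s)\|\leq1$, as required.

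In general, write $f-g=h^2u$ with $(h,s)$ affine coordinates. Take $|c|$ large and put $G=g+ch^2$. Then $G-f=ch_1^2$ with $h_1=h\sqrt{1-u/c}$, and $(h_1,s)$ is again a coordinate system. Apply the first case to $(G,g)$ and to $(G,f)$.
\end{proof}

Give $B_2$ the norm defined by the lattice $A_{\inf}/(\ker\theta)^2$. Let $\psi_f\in B_2\langle x,y\rangle$ be the coefficient of $dy$ in $\omega_f$ modulo $t^2$.

\begin{lemma}\label{lem:unbounded}
For every $F\in C\langle x,y\rangle$ and $\rho>0$, the Gauss norms $\|\psi_{F+q}\|$ are unbounded as $q$ runs over the quadratic forms with $\|q\|\leq\rho$.
\end{lemma}

\begin{proof}
Identify $q$ with its Hessian matrix. Let $\sigma(q)$ be the matrix of linear Taylor coefficients at the origin of $\omega_{F+q}-\omega_F$ modulo $t^2$. It is a symmetric matrix over $B_2$ which lifts $q$, and $\sigma(0)=0$. Suppose that the lemma fails. Then $\sigma(q)_{12}$ is bounded near $q=0$. By Lemma \ref{lem:line}, if $\|v\|=1$ and $(q-q')v=0$, then
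\begin{equation}\label{eq:incidence}
(\sigma(q)-\sigma(q'))(\widetilde v,\widetilde v)\in t\cO_C
\end{equation}
for any lift $\widetilde v$.

We first replace $\sigma$ by an additive map. Let $\Delta_q$ denote the difference operator with step $q$. Suppose that $q_1,q_2,q_3$ kill vectors $(1,n_1),(1,n_2),(1,n_3)$ with distinct $n_i\in\{1,\dots,9\}$. By \eqref{eq:incidence}, $\Delta_{q_1}\Delta_{q_2}\Delta_{q_3}\sigma$ takes values in $t\cO_C$ on each of these three vectors. So its entries lie in a bounded group $J=tp^{-c}\cO_C$, with $c$ an absolute constant. Divide $\{1,\dots,9\}$ into three triples. For each triple, every symmetric matrix is a sum of three matrices which kill the corresponding vectors. Hence all third differences of $\sigma$ have entries in $J$.

It follows that $\sigma(q+q')-\sigma(q)-\sigma(q')$ is biadditive modulo $J$. So $\sigma_1(q)=(\sigma(q)-\sigma(-q))/2$ is additive modulo $\frac12J$. As in Hyers' stability theorem, the limit
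\[\tau(q)=\lim_np^n\sigma_1(p^{-n}q)\]
exists, is additive, and differs from $\sigma_1$ by a matrix with entries in $\frac12J$. Thus $\tau(q)$ lifts $q$, and $\tau(q)_{12}$ is bounded on bounded sets. By \eqref{eq:incidence}, $\tau(q)(\widetilde v,\widetilde v)=0$ whenever $qv=0$.

Let $e_{11},e_{12},e_{22}$ be the standard symmetric matrices. Put $\tau_1(a)=\tau(ae_{11})_{11}$, $\tau_2(a)=\tau(ae_{12})_{12}$ and $\tau_3=\tau(e_{22})_{22}$. Let $a\in\overline\Z_p\subset B_2$ and $n\in\Z$. The matrix $q=n^2a^2e_{11}-nae_{12}+e_{22}$ kills $v=(1,na)$. The equation $\tau(q)(v,v)=0$ is polynomial in $n$, and its coefficient of $n^2$ is
\[\tau_1(a^2)-2a\tau_2(a)+a^2\tau_3=0.\]
Polarizing gives $\tau_1(ab)=a\tau_2(b)+b\tau_2(a)-ab\tau_3$. Compare this with the same equation for the pair $(ab,1)$. We find that $a\mapsto\tau_2(a)-a\tau_2(1)$ is a derivation $\overline\Z_p\to B_2$. It vanishes on roots of unity, so $\tau_2(\zeta_{p^n})=\zeta_{p^n}\tau_2(1)$.

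Since $\tau_2(1)$ is a unit, the elements $\zeta_{p^n}\in B_2$ are bounded. This is false, because $\zeta_{p^n}=[\epsilon^{1/p^n}](1-t/p^n)$ in $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(3)]
We construct polynomials $F_n$, starting with $F_0=0$, and elements $a_n\in W(\overline{\mathbb F}_p)$ which are distinct modulo $p$. By Lemma \ref{lem:unbounded}, choose a quadratic form $q_n$ with $\|q_n\|\leq p^{-n}$ such that $f_n=F_{n-1}+q_n$ satisfies $\|\psi_{f_n}\|\geq n$. Substituting $x=a$ preserves this Gauss norm for all but finitely many residue classes of $a$. Choose $a_n$ in a new residue class with $\|\psi_{f_n}(a_n,y)\|\geq n$.

By the Chinese remainder theorem, there is $b_n\in W(\overline{\mathbb F}_p)[x]$ which is $1$ modulo $(x-a_n)^2$ and $0$ modulo $(x-a_j)^2$ for all $j<n$. Put $F_n=F_{n-1}+b_nq_n$. The $F_n$ converge to some $F\in C\langle x,y\rangle$, and $F\equiv f_n$ modulo $(x-a_n)^2$ for every $n$.

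Apply Lemma \ref{lem:line} to the line $x=a_n$. The differences $\psi_F(a_n,y)-\psi_{f_n}(a_n,y)$ are bounded independently of $n$. So are the $\psi_F(a_n,y)$. This contradicts $\|\psi_{f_n}(a_n,y)\|\geq n$.
\end{proof}

\subsection{A line bundle over an elliptic curve}

Let $E$ be an elliptic curve over $\Q_p$ with good reduction. Cover it by two affinoids $U_1,U_2$, and let $\kappa\in\cO(U_1\cap U_2)$ represent a nonzero class in $H^1(E,\cO)$. Define $X$ by gluing the spaces $U_i\times\bA^1$ over $B_\infty$ along $s_2=(1+t\kappa)s_1$. Then $\Xb=E_C\times\bA^1$. Let $\omega_E$ be a nonzero invariant form.

Every line bundle on $\Xb$ is pulled back from $E_C$. Indeed, it defines an analytic map from $\bA^1$ to a component of $\mathrm{Pic}_E$, which is constant \cite[\S4.5]{Ber}, and line bundles on $\bA^1$ are trivial.

\begin{lemma}\label{lem:ell}
For $\alpha\geq2$, the Higgs field of a rank one $t$-connection $N$ on $X_\alpha$ lies in $C\omega_E$.
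\end{lemma}

\begin{proof}
Write $\vartheta=a(s)\omega_E+b(s)ds$. This form is closed, so $a$ is constant. Choose bases of $N$ on the two charts whose reductions are pulled back from the $U_i$, refining the cover of $E$ if necessary. Modulo $t^2$, the connection forms differ on overlaps by $t$ times a form pulled back from $E$. So their contractions with the global vector field $s_i\,\partial/\partial s_i$ glue to a function on $X_2$ which lifts $sb(s)=\sum_{n\geq1}c_ns^n$. Comparing the coefficients of $s^n$ on overlaps shows that $nc_n\kappa$ is a coboundary. Hence $b=0$.
\end{proof}

In particular, no $t$-connection of rank one has the spectral variety of $\bE_s$. This proves the first assertion of Theorem \ref{thm:counter}(4). For the second we use two properties which only involve morphisms, direct sums and ranks.

\begin{defi}
Let $N,N'$ be objects of rank one. They are \emph{linked} if there is an indecomposable object $M$ of rank two with nonzero morphisms $N'\to M$ and $M\to N$. They are \emph{separated} if every object of rank two which receives nonzero morphisms from both $N$ and $N'$ is decomposable.
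\end{defi}

We use two observations. First, on a connected space, a nonzero morphism can be divided by a power of $t$ so that its reduction is nonzero on every nonempty open set. For $t$-connections this is the identity theorem, and for local systems it follows by applying Theorem \ref{thm:twisted} \'etale locally. Second, a morphism between rank one $t$-connections which is normalized in this way is an isomorphism. Indeed, locally it is a function $g$ with $t\,dg=g\omega$. Then $\overline\omega=0$, so $d\overline g=\overline g\cdot\overline{(\omega/t)}$. A nonzero solution of this equation has no zeros.

\begin{lemma}\label{lem:LSpair}
In $\LS_\infty(\Xb)$, the objects $\bE_0$ and $\bE_{s^2}$ are linked and separated.
\end{lemma}

\begin{proof}
The pullback of the extension in Lemma \ref{lem:gauss} is non-split, since $\Xb\to\bA^1$ has a section. There are no nonzero morphisms between $\bE_0$ and $\bE_{s^2}$, as their spectral varieties differ. So an idempotent endomorphism of the extension preserves $\bE_{s^2}$, and acts by $0$ or $1$ on it and on the quotient. If it were nontrivial it would split the extension. Hence the two objects are linked.

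Now let $i:\bE_0\to M$ and $i':\bE_{s^2}\to M$ be nonzero, with $M$ of rank two, and normalize them. \'Etale locally we may pass to $t$-connections. There $\overline i$ and $\overline{i'}$ are eigenvectors of the Higgs field with generically distinct eigenvalues. So $\det(i,i')$ is nonzero modulo $t$, and by the second observation it is an isomorphism. Thus $M\cong\bE_0\oplus\bE_{s^2}$.
\end{proof}

\begin{lemma}\label{lem:Conpair}
In $\Con_\infty(X)$, no two objects $N,N'$ of rank one are both linked and separated.
\end{lemma}

\begin{proof}
Suppose first that their Higgs fields differ. By Lemma \ref{lem:ell}, the difference vanishes nowhere. If $M$ has rank two and there are nonzero morphisms $N'\to M\to N$, then both Higgs fields are eigenvalues of $\overline M$. So $\overline M$ is the direct sum of two eigenlines $\overline M_1$ and $\overline M_2$. At each order, the obstruction to lifting $\overline M_1$ to a $D$-stable subbundle lies in $H^1$ of the Higgs complex of $\mathcal{H}om(\overline M_1,\overline M_2)$. This is the Koszul complex of a nowhere vanishing form, so it is acyclic. Both eigenlines therefore lift, and $M$ is decomposable. So $N$ and $N'$ are not linked.

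Suppose now that their Higgs fields agree. Choose a line bundle $J$ on $E_C$ of sufficiently negative degree, and embed its pullback as a subbundle of $\overline N\oplus\overline{N'}$. Let $M\subseteq N\oplus N'$ be the preimage of $J$. It is locally free of rank two. It is $D$-stable because the Higgs field of $N\oplus N'$ is scalar, and it contains $tN$ and $tN'$.

If $M$ were decomposable, each summand would admit a nonzero morphism to $N$ or $N'$, and so would be isomorphic to one of them. But $\overline M$ surjects onto $J$, and there are no nonzero maps from $\overline N$ or $\overline{N'}$ to $J$, for reasons of degree. So $M$ is indecomposable, and $N$ and $N'$ are not separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(4)]
An equivalence between additive categories preserves direct sums and nonzero morphisms. If it also preserves ranks, it preserves linked pairs and separated pairs. By Lemmas \ref{lem:LSpair} and \ref{lem:Conpair}, no such equivalence exists.
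\end{proof}

\end{document}
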